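\documentclass[a4paper]{article}
\usepackage{latexsym}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\Proof}{\noindent{\bf Proof.}\quad}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\Ff}{{\mathbb F}}
\newcommand{\cG}{{\mathcal G}}

\title{Many Cayley graphs satisfying the 4-vertex condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the lower bound of Brouwer, Ihringer \& Kantor
for the number of strongly regular graphs with the 4-vertex condition.
The examples are the Cayley graphs of the Boolean functions
$x \cdot y + g(y)$. They also satisfy the 5-vertex condition.
\end{abstract}

\section{Introduction}
This note is about the number of graphs that look like rank 3 graphs
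as long as one only counts small subgraphs.

Given distinct vertices $a_1,a_2$ of a graph, count the sequences
$a_1,a_2,\ldots,a_t$ of distinct vertices that have a prescribed pattern
of edges and nonedges. The graph satisfies the {\em $t$-vertex condition}
when, for each pattern, the result is the same for all adjacent pairs
$a_1,a_2$, and the same for all nonadjacent pairs.
The notion goes back to Hestenes \& Higman \cite{HestenesHigman71}.
Strongly regular graphs have this property for $t=3$, and rank 3 graphs
have it for every $t$. Brouwer, Ihringer \& Kantor showed that
the case $t=4$ still admits very many graphs.

\begin{Theorem}[{\cite[Theorem 1.1]{BrouwerIhringerKantor23}}]\label{thm:main}
Let $v \ge 4$. Up to isomorphism, the number of strongly regular graphs
on at most $v$ vertices that satisfy the $4$-vertex condition is
at least $\lfloor v^{1/6} \rfloor !$.
\end{Theorem}

We prove this using a different family, with one graph for each
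Boolean function $g$ that vanishes at $0$. Strong regularity and the
4-vertex condition come from two character sums (Lemma \ref{lem:sums}),
and a parity argument shows that few of the graphs are isomorphic
(Lemma \ref{lem:rigid}). The proof, in Sections \ref{sec:def} and
\ref{sec:boolean}, depends on no result from the literature.
It gives at least $2^{\sqrt{v}/16}$ graphs when $v \ge 4^8$.
One further character sum shows that Theorem \ref{thm:main} remains true
for the 5-vertex condition (see Appendix A).

\section{The 4-vertex condition}\label{sec:def}

{\footnotesize
Graphs are finite and simple. As in \cite{BrouwerIhringerKantor23},
a {\em strongly regular} graph with parameters $(v,k,\lambda,\mu)$ is a
$k$-regular graph on $v$ vertices, $0<k<v-1$, in which two distinct vertices
have $\lambda$ or $\mu$ common neighbors according as they are adjacent
or not. It has {\em rank $3$} when its automorphism group is transitive
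on ordered edges and on ordered nonedges, and is {\em primitive}
when $0 < \mu < k$.
\par\medskip}

A graph is {\em $3$-isoregular} when the number of common neighbors
of a set $X$ of at most three vertices depends only on the isomorphism type
of the subgraph induced on $X$. The following criterion is well known.

\begin{Lemma}\label{lem:crit}
A $3$-isoregular graph satisfies the $4$-vertex condition.
\end{Lemma}

\Proof
Let $Y \subseteq X$ with $|X| \le 3$. By inclusion-exclusion, the number
of vertices whose set of neighbors in $X$ is precisely $Y$ is determined by
the graph induced on $X$, with its subset $Y$. This remains true when
we discard the vertices that lie in $X$.
Now choose $a_3$, with $X = \{a_1,a_2\}$, and then $a_4$, with
$X = \{a_1,a_2,a_3\}$.
\qed

\section{Earlier work}

\subsection{Polar switching}
The proof of Theorem \ref{thm:main} in \cite[\S7]{BrouwerIhringerKantor23},
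the only earlier one that we know of, modifies a symplectic graph by
permuting the hyperplanes of a maximal totally isotropic subspace $U$.
The 4-vertex condition is checked in seven cases. To decide isomorphism,
those authors recognize $U$ from the large cliques, extend collineations
from the complement of $U$ to the polar space, and count double cosets.
Bertrand's postulate then supplies a suitable field.

{\smallskip\footnotesize
That work yields more than Theorem \ref{thm:main}. It produces cospectral
graphs from all finite polar spaces of rank at least 3, and over $\Ff_2$ its
double coset count is asymptotically larger than the count below,
by a logarithmic factor in the exponent. We do not reprove these facts.
\par}

\subsection{Bent functions and spin models}
The functions $x \cdot y + g(y)$ are classical bent functions
(Rothaus \cite{Rothaus76}, cf.~McFarland \cite{McFarland73}), and
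Cayley graphs of bent functions are known to be strongly regular
(Bernasconi \& Codenotti \cite{BernasconiCodenotti99}).
The closest precedent for our use of them is the family of
Brouwer, Ivanov \& Klin \cite{BrouwerIvanovKlin89}, which is the case
where $g(y)=1$ for all $y \ne 0$. Their graphs are 3-isoregular.
Reichard \cite{Reichard00} proved the 5-vertex condition for them, and
Pech \& Pech \cite{PechPech19} the stronger property of $(3,5)$-regularity.
Our point is that these properties hold for every $g$, and that the graph
retains most of the information in $g$.

{\smallskip\footnotesize
The tools are familiar. Equation (\ref{eq:three}) below is the
star-triangle relation for the spin models of Jones \cite{Jones89}.
Its connection with 3-isoregular graphs is due to Jaeger \cite{Jaeger92}.
For related constructions of spin models see Nomura \cite{Nomura95},
Jaeger \cite{Jaeger96}, and Bracken \& McGuire \cite{BrackenMcGuire05};
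we claim no novelty for the identity itself.
Controlling the isomorphisms of a strongly regular graph by fixing a few
vertices is a standard device (cf.~Babai \cite{Babai80}), and the sum over
a 4-space in Lemma \ref{lem:rigid} is the usual parity check for the
third order Reed-Muller code.
\par}

\section{Graphs from Boolean functions}\label{sec:boolean}

\subsection{Construction}
Let $m \ge 2$, let $W = \Ff_2^m$ have standard basis $e_1,\ldots,e_m$ and
standard inner product $x \cdot y$, and put $V = W \times W$.
For an arbitrary function $g \colon W \to \Ff_2$ with $g(0)=0$, define
$f = f_g \colon V \to \Ff_2$ by
$$
f(x,y) = x \cdot y + g(y).
$$
Let $\Gamma_g$ be the graph on $V$ in which $a$ and $b$ are adjacent when
$f(a+b)=1$. The translations of $V$ are automorphisms.
Put $s(a,b) = (-1)^{f(a+b)}$, so that $s(a,a)=1$.

\begin{Lemma}\label{lem:sums}
For $a,b,c \in V$ we have
\begin{align}
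\sum_{z \in V} s(a,z)s(b,z) &= 0 \quad\text{if } a \ne b, \label{eq:two}\\
\sum_{z \in V} s(a,z)s(b,z)s(c,z) &= 2^m s(a,b)s(b,c)s(c,a). \label{eq:three}
\end{align}
In particular (take $a=b=c$), $\sum_z s(a,z) = 2^m$.
\end{Lemma}

\Proof
Write $a=(x_1,y_1)$, $b=(x_2,y_2)$, $z=(x,y)$, and recall that
$\sum_{x \in W} (-1)^{x \cdot w} = 0$ for $w \ne 0$.
For fixed $y$, the exponents below are affine functions of $x$.

In (\ref{eq:two}) the exponent of $-1$ is $f(z+a)+f(z+b)$, in which
$x$ has coefficient $y_1+y_2$. If $y_1 \ne y_2$, the sum over $x$ vanishes.
If $y_1=y_2$, the exponent is $(x_1+x_2)\cdot(y+y_1)$ with $x_1 \ne x_2$,
and the sum over $y$ vanishes.

In (\ref{eq:three}) we may translate so that $c=0$. The exponent is
$f(z+a)+f(z+b)+f(z)$, in which $x$ has coefficient $y+y_1+y_2$.
So only $y=y_1+y_2$ contributes, and it contributes $2^m$ equal terms.
One of these is the term $z=a+b$, with exponent $f(b)+f(a)+f(a+b)$.
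\qed

\begin{Proposition}\label{prop:reg}
The graph $\Gamma_g$ is strongly regular, with $4^m$ vertices,
$k = 2^{2m-1}-2^{m-1}$ and $\lambda=\mu=2^{2m-2}-2^{m-1}$.
It is $3$-isoregular, and hence satisfies the $4$-vertex condition.
\end{Proposition}

\Proof
A set $X$ of vertices has
$\sum_{z \in V} \prod_{a \in X} \frac12\big(1-s(a,z)\big)$
common neighbors. Expand the product and apply Lemma \ref{lem:sums}.
For $|X|=1,2,3$ the result is, respectively,
$$
\tfrac12(4^m-2^m),\qquad \tfrac14(4^m-2\cdot 2^m),\qquad
\tfrac18\big(4^m-3\cdot 2^m-(-1)^e\, 2^m\big),
$$
where $e$ is the number of edges in $X$. Now use Lemma \ref{lem:crit}.
\qed

\subsection{Isomorphisms}
The {\em weight} of a vector in $W$ is its number of nonzero coordinates.
Let $\cG$ be the set of functions $W \to \Ff_2$ that vanish on all vectors
of weight at most 3. There are
$\sum_{i=0}^3 \binom{m}{i} = \frac16(m^3+5m+6)$ such vectors.

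\begin{Lemma}\label{lem:rigid}
Let $g,h \in \cG$. If some isomorphism
$\theta \colon \Gamma_g \to \Gamma_h$ fixes each of the vertices
$(0,0),(e_1,0),\ldots,(e_m,0)$, then $g=h$.
\end{Lemma}

\Proof
We have $f_g(a+b) = f_h(\theta a+\theta b)$ for all $a,b \in V$.
Both $f=f_g$ and $f=f_h$ satisfy $f(x,y)+f(x+e_i,y) = e_i \cdot y$.
Thus the second component $y$ of a vertex is read off from its
adjacencies to the fixed vertices, by the same rule in both graphs,
and so is preserved by $\theta$.
Write $\theta(0,y) = (\xi(y),y)$ and $d=g+h$.
Taking $a=(0,y)$ and $b=(0,y')$ we find
\begin{equation}\label{eq:d}
d(y+y') = \xi(y)\cdot(y+y') + \xi(y')\cdot(y+y')
\qquad (y,y' \in W).
\end{equation}

Suppose $d \ne 0$, and choose $w$ of least weight with $d(w)=1$.
This weight is at least 4, so $w = w_1+w_2+w_3+w_4$ for nonzero vectors
$w_i$ with disjoint supports. Sum (\ref{eq:d}) over all
$y \in \langle w_1,w_2 \rangle$ and $y' \in \langle w_3,w_4 \rangle$.
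On the left we get 1, since one of the sixteen vectors $y+y'$ is $w$ and
the others have smaller weight. On the right we get 0, since
$\sum_{y'} (y+y') = 4y+2w_3+2w_4 = 0$ for each $y$, and likewise
$\sum_{y} (y+y') = 0$ for each $y'$. This is a contradiction.
\qed

\begin{Theorem}\label{thm:count}
Put $p(m) = 2m^2+\frac16(m^3+5m+6)$. The graphs $\Gamma_g$ with $g \in \cG$
fall into at least $2^{2^m-p(m)}$ isomorphism classes.
For $m \ge 8$ this number is at least $2^{2^{m-3}}$.
\end{Theorem}

\Proof
Let $\Delta$ be one of these graphs. For each $g \in \cG$ with
$\Gamma_g \cong \Delta$ choose an isomorphism
$\theta_g \colon \Gamma_g \to \Delta$. After composing with a translation
we may assume that it fixes $(0,0)$. By Lemma \ref{lem:rigid}, applied to
$\theta_h^{-1}\circ\theta_g$, the $m$ vertices $\theta_g(e_i,0)$
determine $g$. So each class accounts for at most $|V|^m = 2^{2m^2}$
functions, and there are at least $|\cG|/2^{2m^2} = 2^{2^m-p(m)}$ classes.

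Finally, $p(m) \le \frac78 \cdot 2^m$ for $m \ge 8$, since $p(8)=221<224$
and $p(m+1) \le (\frac98)^3 p(m) < 2p(m)$ in this range.
\qed

\noindent{\bf Proof of Theorem \ref{thm:main}.}\quad
Put $r = \lfloor v^{1/6} \rfloor$, and let $4^m \le v < 4^{m+1}$.
If $m \ge 8$, then Proposition \ref{prop:reg} and Theorem \ref{thm:count}
provide at least $2^{2^{m-3}} > 2^{\sqrt{v}/16}$ graphs.
This settles the case $r \ge 7$, for then $v \ge 7^6 > 4^8$ and
$r^2 \ge 8(r-1)$, so that
$$
2^{\sqrt{v}/16} \ge 2^{r^3/16} \ge 2^{r(r-1)/2}
= \prod_{j=1}^r 2^{j-1} \ge r!.
$$
For $r \le 6$ take the rank 3 graphs $K_{n,n}$ with $2 \le n \le v/2$.
As $v \ge \max(4,r^6)$, their number is at least
$1$, $31$, $363$, $2047$, $7811$, $23327$ for $r=1,\ldots,6$,
and in each case this is at least $r!$.
\qed

\subsection{Small examples}
{\footnotesize
The imprimitive graphs $K_{n,n}$ were used for brevity, and can be avoided
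for $v \ge 5$. The graphs $\Gamma_g$ are primitive, and for $r \le 6$ there
are enough primitive rank 3 graphs. For $r=1$ take the pentagon.
For $2 \le r \le 5$ take the $r^3-2 \ge r!$ grids $n \times n$ with
$3 \le n \le r^3$. For $r=6$ take the 213 grids with $4 \le n \le 216$,
the 300 triangular graphs $T(n)$ with $6 \le n \le 305$, and their
complements. These $1026 > 6!$ graphs are distinct: the grids have $\mu=2$,
the triangular graphs have $\mu=4$, and only the complements have
an eigenvalue below $-2$.
\par}

\appendix
\section*{Appendix A --- The 5-vertex condition}
{\footnotesize
The following is not needed for Theorem \ref{thm:main}. Since all other
graphs used above have rank 3, it shows that the theorem holds with
the 5-vertex condition in place of the 4-vertex condition.

\medskip\noindent{\bf Proposition.}
{\em Every graph $\Gamma_g$ satisfies the $5$-vertex condition.}

\medskip
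\Proof
Fix distinct vertices $a_i=(x_i,y_i)$, $i=1,2,3$. Call a number
{\em determined} if it depends on the $a_i$ only through the adjacencies
among them. We show that the number of ways to add two further vertices
$z,z'$ with a prescribed pattern is determined. This suffices, because
by strong regularity the number of choices for $a_3$, given $a_1,a_2$
and the pattern, depends only on whether $a_1,a_2$ are adjacent.

For $I,J \subseteq \{1,2,3\}$ put $s_I(z) = \prod_{i \in I} s(a_i,z)$ and
$$
\sigma_I = \sum_{z \in V} s_I(z), \qquad
\tau_{IJ} = \sum_{z,z' \in V} s_I(z)\,s(z,z')\,s_J(z').
$$
By Lemma \ref{lem:sums} the $\sigma_I$ are determined.
Summing over $z$ first, the same lemma gives
$$
\tau_{\emptyset J} = 2^m \sigma_J, \qquad
\tau_{\{i\}J} = 4^m s_J(a_i), \qquad
\tau_{\{i,j\}J} = 2^m s(a_i,a_j)\, \sigma_{\{i,j\} \triangle J}
\quad (i \ne j),
$$
where $\triangle$ denotes symmetric difference.
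As $\tau_{IJ}=\tau_{JI}$, this leaves $I=J=\{1,2,3\}$.
Write $z=(x,y)$, $z'=(x',y')$ and $u=y_1+y_2+y_3$.
For fixed $y,y'$ the exponent of $-1$ in the summand is affine in $(x,x')$,
where $x$ has coefficient $y'+u$ and $x'$ has coefficient $y+u$.
So only $y=y'=u$ contributes, with $4^m$ equal terms. The terms with $z=z'$
equal 1, and therefore $\tau_{IJ}=4^m$. Thus all $\tau_{IJ}$ are determined.

A pattern prescribes the seven signs $s(a_i,z)$, $s(a_i,z')$, $s(z,z')$.
The number of pairs $(z,z') \in V \times V$ with these signs is the sum
over $z,z'$ of a product of seven factors $\frac12(1 \pm s)$.
On expansion this becomes a fixed linear combination of the numbers
$\sigma_I\sigma_J$ and $\tau_{IJ}$, so it is determined.
It remains to discard the pairs for which $a_1,a_2,a_3,z,z'$ are not
distinct. Such a pair involves at most one vertex outside
$\{a_1,a_2,a_3\}$, so their number is determined by 3-isoregularity,
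as in the proof of Lemma \ref{lem:crit}.
\qed
\par}

\end{document}
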